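\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{notation}[theorem]{Notations}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Lie}{Lie}
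\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[The cyclicity problem and real multiplication]{The cyclicity problem for abelian varieties with real multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Serre's cyclicity problem for the reductions of an abelian variety $A$ of dimension $g$. Assuming the Generalized Riemann Hypothesis, we find the density of the primes at which the group of points is generated by $g$ elements, whenever $A$ has multiplication by a totally real field of degree $g$ or is a quotient of a modular Jacobian $J_1(N)$. Earlier asymptotic formulas concerned $2g-1$ generators. The result is a case of a mean value theorem, with a power saving, for the first $e$ invariant factors of the reductions of an abelian variety with real multiplication of degree $e$. For abelian surfaces with multiplication by the integers $\OO$ of a real quadratic field, we also solve, under the same hypothesis, the cyclicity problem and the Titchmarsh divisor problem for the $\OO$-module of points.
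\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over $\QQ$. At a prime $p$ of good reduction the group $E(\FF_p)$ is generated by two elements, and one may ask how often a single element is enough. Serre \cite{Se78} adapted Hooley's work \cite{Ho} on Artin's primitive root conjecture to this question. He proved, under the \emph{Generalized Riemann Hypothesis} (GRH) for Dedekind zeta functions, that the primes with $E(\FF_p)$ cyclic have density
\begin{equation}\label{serre}
\sum_{n=1}^{\infty}\frac{\mu(n)}{[\QQ(E[n]):\QQ]}.
\end{equation}
Murty \cite{Mu} removed the hypothesis for curves with complex multiplication. For general curves, Cojocaru and Murty \cite{CM} obtained the error term $O(x^{5/6+\eps})$ under the GRH.

Now let $A$ be an abelian variety of dimension $g$ over a number field $K$. For a prime $\fp$ of good reduction, with residue field $k_\fp$, the group of points of the reduction has the form
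\[
A(k_\fp)\cong \ZZ/d_1(\fp)\ZZ\times\cdots\times\ZZ/d_{2g}(\fp)\ZZ,\qquad d_1(\fp)\mid d_2(\fp)\mid\cdots\mid d_{2g}(\fp).
\]
It is generated by $r$ elements exactly when $d_{2g-r}(\fp)=1$. In this setting Serre's question takes the following form.

\begin{problem}[Cyclicity Problem for Abelian Varieties]\label{problem}
For $r<2g$, find an asymptotic formula for the number $N_r(x)$ of primes $\fp$ of good reduction, of norm at most $x$, for which $A(k_\fp)$ is generated by $r$ elements. More generally, find the mean values of arithmetic functions of the invariant factors $d_j(\fp)$.
\end{problem}

There is a natural candidate for the answer. Let $G=\Gal(\overline K/K)$, with normalized Haar measure $\nu$, and put
\[
C_j(n)=\{\sigma\in G;\ A[n]^\sigma\text{ contains a copy of }(\ZZ/n\ZZ)^{2g-j+1}\},\qquad \delta_j(n)=\nu(C_j(n)),
\]
where $A[n]^\sigma$ is the group of $n$-division points fixed by $\sigma$. Then $\delta_j(n)$ is the density of the primes with $n\mid d_j(\fp)$, and the analogue of \eqref{serre} is
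\begin{equation}\label{cr}
c_r=\sum_{n=1}^{\infty}\mu(n)\delta_{2g-r}(n).
\end{equation}

To our knowledge, the published asymptotic formulas for $g>1$ all concern the first invariant factor. Akbary and Ghioca \cite{AG} formulated the \emph{Titchmarsh divisor problem} for $A$, which asks for the mean number of divisors of $d_1(\fp)$. They solved it under the GRH for abelian varieties over $\QQ$ that contain an elliptic curve. Virdol \cite{V1,V2,V3}, also under the GRH, treated that problem and the case $r=2g-1$ of Problem \ref{problem} for general abelian varieties.

Two features of $d_1(\fp)$ make Serre's argument work. First, a prime $\ell$ divides $d_1(\fp)$ only if $\fp$ splits completely in $K(A[\ell])$, and for such a condition the Chebotarev theorem is useful for $\ell$ almost as large as $x^{1/2}$. Second, the inequality $\ell^{2g}\le\#A(k_\fp)$ shows that no $\ell>x^{1/2}+1$ occurs. Both features are lost when $r<2g-1$. The Frobenius element is then only confined to a large union of conjugacy classes, and the order of the group gives only $\ell\ll x^{g/(r+1)}$.

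We show that real multiplication compensates for both losses. Our first theorem lowers the number of generators from $2g-1$ to $g$ for a class of abelian varieties that includes all the Jacobians $J_0(N)$ and $J_1(N)$.

\begin{theorem}\label{generators}
Assume the GRH. Let $A$ be an abelian variety of dimension $g$ over a number field $K$. Suppose that $\End_K(A)\otimes\QQ$ contains a totally real field of degree $g$, or that $K=\QQ$ and $A$ is a quotient of some $J_1(N)$. Then, for $g\le r\le 2g-1$, the series \eqref{cr} converges absolutely and
\[
N_r(x)=c_r\li(x)+O\left(x^{1-\frac{1}{8g-2}+\eps}\right).
\]
\end{theorem}

\begin{remarks}
(i) For $g=1$ we recover Serre's theorem with the exponent $5/6$ of \cite{CM}.

(ii) Within this class, $g$ is the least number of generators that can be expected in general. If $A=E^g$, then $d_{g+1}(\fp)$ is the exponent of $E(k_\fp)$, which tends to infinity with $N\fp$.

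(iii) The constant $c_r$ is positive as soon as one odd prime, unramified over $\QQ$, is counted by $N_r(x)$. It is also positive for $J_0(N)$ whenever $N$ is prime. See Proposition \ref{constants}.
\end{remarks}

Suppose next that $A$ is a surface and that $\End_K(A)$ contains the ring of integers $\OO$ of a real quadratic field. The group of points is then an $\OO$-module, and
\[
A(k_\fp)\cong\OO/\fd_\fp\oplus\OO/\mathfrak e_\fp,\qquad \fd_\fp\mid\mathfrak e_\fp,
\]
for uniquely determined ideals of $\OO$. Here one can ask Serre's original question: how often is this module cyclic? Theorem \ref{generators} does not answer it. If $\lambda$ is a prime ideal of degree one, the non-cyclic module $(\OO/\lambda)^2$ needs only two generators as a group, and the order of $A(k_\fp)$ gives only $N\lambda\ll x$. Our second theorem deals with this finer problem.

\begin{theorem}\label{surfaces}
Assume the GRH. Let $A$ be an abelian surface over $K$ with multiplication by $\OO$ as above. Let $f(\fd)=\sum_{\fa\mid\fd}u(\fa)$, where $u$ is a function on the non-zero ideals of $\OO$ with $u(\fa)\ll\tau(\fa)^k$ for some fixed $k\geq0$. Then
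\[
\sum_{N\fp\le x}f(\fd_\fp)=\left(\sum_{\fa}\frac{u(\fa)}{[K(A[\fa]):K]}\right)\li(x)+O\left(\frac{x}{(\log x)^{2-\eps}}\right),
\]
and the series converges absolutely. In particular, the primes at which $A(k_\fp)$ is a cyclic $\OO$-module have density
\[
c_\OO=\sum_\fa\frac{\mu(\fa)}{[K(A[\fa]):K]}.
\]
\end{theorem}

The choice $u=1$ solves the Titchmarsh divisor problem for the family of fields $K(A[\fa])$.

Theorem \ref{generators} comes from a more general result. Consider a pair $(B,F)$, where $B$ is an abelian variety over $K$ and $F$ is a number field embedded in $\End_K(B)\otimes\QQ$. Its \emph{rank} is the integer $2\dim B/[F:\QQ]$. We call the pair \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(a)] $F$ is totally real;
\item[(b)] $K=\QQ$, the variety $B$ is simple over $\QQ$, and the rank is $2$.
\end{itemize}
We say that $A$ is \emph{of type $(e,h)$} if it is isogenous over $K$ to a product $B_1\times\cdots\times B_s$, where the pairs $(B_i,F_i)$ are admissible, $e=\sum_i[F_i:\QQ]$, and $h$ is the largest of their ranks. The ranks are even (Lemma \ref{det}), so $h\geq2$ and $e\le g$.

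\begin{theorem}\label{main}
Assume the GRH. Let $A$ be of type $(e,h)$, let $1\le j\le e$, and put $\kappa=4eh-2$. Let $f(n)=\sum_{m\mid n}u(m)$, where $u(m)\ll_\eps m^\eps$ for every $\eps>0$. Then
\[
\sum_{N\fp\le x}f(d_j(\fp))=\left(\sum_{n=1}^\infty u(n)\delta_j(n)\right)\li(x)+O\left(x^{1-\frac1\kappa+\eps}\right),
\]
and the series converges absolutely.
\end{theorem}

Every abelian variety is of type $(1,2g)$, and this is the setting of \cite{AG,V1,V2,V3}. The varieties in Theorem \ref{generators} are of type $(g,2)$; for the quotients of $J_1(N)$ see \cite{Ri04}. Hence Theorem \ref{generators} is the case $u=\mu$, $j=2g-r$ of Theorem \ref{main}. The case $u=1$ gives the mean number of divisors of each of $d_1(\fp),\dots,d_e(\fp)$. Our method leaves Problem \ref{problem} open for $r<2g-e$.

For another application, take for $f$ the characteristic function of the integers exceeding $Y$. Its M\"obius inverse is supported on $n>Y$ and bounded by $\tau(n)$, so the density of the primes with $d_e(\fp)>Y$ tends to zero as $Y\to\infty$. Since $\#A(k_\fp)\le d_g(\fp)^gd_{2g}(\fp)^g$, we conclude under the GRH that, for $A$ as in Theorem \ref{generators} and any function $w$ tending to infinity, the exponent of $A(k_\fp)$ is at least $N\fp/w(N\fp)$ for a set of primes of density one. For elliptic curves over $\QQ$ this is a theorem of Duke \cite{Du}.

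The constants above need not be Euler products, because the division fields of $A$ may be entangled. Let $\Gamma$ be the image of $G$ in $\prod_\ell\Aut(T_\ell A)$, and let $H_\ell$ be the subgroup of the elements of $\Gamma$ that are trivial at every prime other than $\ell$. Serre's independence theorem \cite{Se13} states that $H=\prod_\ell H_\ell$ has finite index in $\Gamma$. For $\gamma\in\Gamma$, let $\delta_{j,\gamma}(\ell^k)$ be the proportion of the elements of $\gamma_\ell H_\ell$ that fix pointwise a copy of $(\ZZ/\ell^k\ZZ)^{2g-j+1}$ in $A[\ell^k]$. The next statement does not depend on the GRH.

\begin{proposition}\label{constants}
(i) If the function $u$ in Theorem \ref{main} is multiplicative, then
\[
\sum_{n=1}^\infty u(n)\delta_j(n)=\frac{1}{[\Gamma:H]}\sum_{\gamma\in\Gamma/H}\ \prod_\ell\sum_{k\ge0}u(\ell^k)\delta_{j,\gamma}(\ell^k).
\]

(ii) Let $A$ be of type $(e,h)$ and let $2g-e\le r<2g$. Suppose that $A(k_\fp)$ is generated by $r$ elements for one prime $\fp\nmid2$ of good reduction that is unramified over $\QQ$, or that $A(\RR)$ is connected for some real embedding of $K$. Then $c_r>0$.

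(iii) Let $A$ be as in Theorem \ref{surfaces}. If $A(k_\fp)$ is a cyclic $\OO$-module for one prime $\fp\nmid2$ of good reduction that is unramified over $\QQ$, then $c_\OO>0$.
\end{proposition}

Expansions of the kind in (i) were derived by Haar integration in \cite{LMS} for densities, and in \cite{AF} for general multiplicative weights on Kummer fields and division fields of Serre curves. We integrate in the same way, with cosets in place of characters. As an example of (ii), the real locus of $X_0(N)$ is connected for prime $N$ (see \cite{Sn}), and therefore so is $J_0(N)(\RR)$ (see \cite[Section 3]{GH}). As an example of (iii), the surface $J_0(23)$ has multiplication by $\ZZ[\frac{1+\sqrt5}{2}]$ and has $11$ points over $\FF_3$, so its constant $c_\OO$ is positive.

The proofs follow the outline of Hooley and Serre, with two additions. A pigeonhole argument shows that if $\ell\mid d_e(\fp)$, then $\fp$ splits completely in $K(A[\lambda])$ for a prime ideal $\lambda$ above $\ell$. This restores the range of the Chebotarev theorem. The larger $\ell$ are removed by spacing arguments, which are unconditional. For Theorem \ref{main}, the values at $1$ of the Frobenius polynomials lie in a thin tube around a line and in an ideal of large norm. For $g=1$ this argument reduces to the count used in \cite{CM}. For Theorem \ref{surfaces} the norm of the ideal is too small for this, and we compare primes $\fp$ that belong to \emph{different} $\ell$.

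In Section \ref{fields} we study the fields $K(A[\fa])$. Section \ref{large} contains the two spacing arguments. Theorem \ref{main}, Theorem \ref{surfaces} and Proposition \ref{constants} are proved in Sections \ref{proof-main}, \ref{proof-surfaces} and \ref{proof-constants}.

\begin{notation}
The letters $p$ and $\ell$ stand for rational primes. The letter $\fp$ stands for a prime of $K$ of good reduction for $A$, of norm $N\fp$ and residue characteristic $p$, and $\sigma_\fp\in G$ is a Frobenius element at a place above $\fp$. We write $\chi_\ell$ for the $\ell$-adic cyclotomic character and $T_\ell A$ for the Tate module. Embeddings of rings preserve the identity. The functions $\tau$ and $\mu$ are the divisor function and the M\"obius function, on integers or on ideals, $\rad(n)$ is the product of the primes dividing $n$, and $\li(x)=\int_2^x dt/\log t$. The number $x$ is large, and $\eps$ is an arbitrarily small positive number that may change from line to line. Implied constants may depend on $A$, $K$, the given endomorphisms, $u$ and $\eps$. We often use the facts that at most $[K:\QQ]$ primes $\fp$ lie above a given $p$, and that only $O(x^{1/2})$ primes with $N\fp\le x$ have $N\fp\ne p$.
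\end{notation}

\section{The division fields attached to ideals}\label{fields}

Let $(B,F)$ be an admissible pair of rank $h$. After an isogeny over $K$, we may assume that the ring of integers $\OO_F$ acts on $B$. For a prime $\lambda\mid\ell$ of $F$, the Tate module $T_\lambda B$ is free of rank $h$ over the completion of $\OO_F$ at $\lambda$. For $\fp\nmid\ell$, the characteristic polynomial $P_\fp(X)$ of $\sigma_\fp$ on $T_\lambda B$ lies in $\OO_F[X]$ and is independent of $\lambda$ (see \cite[Chapter II]{Ri76}). By Weil's theorem, its roots have absolute value $N\fp^{1/2}$ under every complex embedding of $F$.

\begin{lemma}\label{det}
The rank $h$ is even. There is a character $\psi:G\to\OO_F^\times$ of finite order, unramified at the primes of good reduction, such that $G$ acts on every $T_\lambda B$ with determinant $\psi\chi_\ell^{h/2}$.
\end{lemma}

\begin{proof}
In case (b) this is \cite[Lemma 3.1]{Ri04}. In case (a), the determinant of $\sigma_\fp$ is an element of the totally real field $F$ of absolute value $N\fp^{h/2}$. If $h$ were odd, $F$ would contain $\sqrt p$ for infinitely many $p$. Hence $h$ is even and the determinant is $\pm N\fp^{h/2}$, with a sign independent of $\lambda$. By the Chebotarev theorem, the quotient of the determinant by $\chi_\ell^{h/2}$ takes values in $\{\pm1\}$ and is independent of $\lambda$. Choosing $\lambda\nmid p$, we see that it is unramified at $\fp$.
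\end{proof}

In the rest of this section and in Section \ref{large}, we assume that $A$ is \emph{equal} to the product $B_1\times\cdots\times B_s$ in the definition of its type $(e,h)$, and that $\OO=\prod_i\OO_{F_i}$ acts on $A$. We write $e_i=[F_i:\QQ]$ and let $h_i$ be the rank of $(B_i,F_i)$, so that
\[
\sum_i e_i=e,\qquad \sum_ie_ih_i=2g,\qquad A[n]\cong\bigoplus_i(\OO_{F_i}/n\OO_{F_i})^{h_i}.
\]
For an ideal $\fa$ of finite index in $\OO$, put $K_\fa=K(A[\fa])$ and let $n(\fa)$ be the positive generator of $\fa\cap\ZZ$. Thus $n(\fa)$ is the exponent of the group $A[\fa]$. The ideal $n\OO$ has at most $\tau(n)^e$ divisors, so $O(n^\eps)$ ideals satisfy $n(\fa)=n$.

\begin{lemma}\label{pigeon}
If $\sigma\in C_e(n)$, then $\sigma$ acts trivially on $A[\fa]$ for some ideal $\fa$ with $n(\fa)=n$.
\end{lemma}

\begin{proof}
It suffices to treat $n=\ell^k$. The $\OO$-module $M=A[n]^\sigma$ satisfies
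\begin{equation}\label{rank}
\dim_{\FF_\ell}\ell^{k-1}M\ge2g-e+1.
\end{equation}
Let $\lambda\mid\ell$ be a prime of $F_i$, with ramification index $v_\lambda$ and residue degree $f_\lambda$. The $\lambda$-primary part of $M$ is a sum of $h_i$ modules $\OO/\lambda^m$ with $0\le m\le kv_\lambda$. Such a summand contributes at most $v_\lambda f_\lambda$ to the left side of \eqref{rank}, and it contributes nothing if $m\le(k-1)v_\lambda$. If every $\lambda$ had a summand contributing nothing, the left side would be at most $\sum_i(h_i-1)e_i=2g-e$.

Hence there is a $\lambda$ for which all $h_i$ exponents $m$ exceed $(k-1)v_\lambda$. Put $\fa=\lambda^{(k-1)v_\lambda+1}$. Then $M[\fa]\cong(\OO/\fa)^{h_i}$, so $M[\fa]=A[\fa]$. Also $n(\fa)=\ell^k$.
\end{proof}

\begin{lemma}\label{size}
The image of $C_e(n)$ in $\Gal(K(A[n])/K)$ has $O(n^{2h(e-1)+\eps})$ elements.
\end{lemma}

\begin{proof}
For $\sigma\in C_e(n)$, the module $M=(\sigma-1)A[n]$ has order $n^{2g}/\#A[n]^\sigma\le n^{e-1}$. It is a sum of $h$ modules $\OO/\fa$ with $\fa\mid n\OO$, so it belongs to one of $O(n^\eps)$ isomorphism classes. The map $\sigma-1$ factors as $A[n]\to M\to A[n]$. Each of the groups $\Hom_\OO(A[n],M)$ and $\Hom_\OO(M,A[n])$ has at most $(\#M)^h$ elements, and the bound follows.
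\end{proof}

We need a lower bound for the degree of $K_\fa$ that holds whether or not $A$ has further endomorphisms. We deduce it from two known results.
\begin{itemize}
\item[(H)] There is an integer $c\ge1$ such that $\Gamma$ contains the homothety $a^c$ for every $a\in\widehat\ZZ^\times$. This is a theorem of Serre; see \cite[Th\'eor\`eme 3]{Wi} and \cite{Se13}.
\item[(R)] Let $\ell$ be odd and unramified in $K$, and let $I$ be an inertia group at a place above $\ell$ of good reduction. Every Jordan--H\"older factor of the $I$-module $A[\ell]\otimes\overline\FF_\ell$ is a character $\theta^{a_0+a_1\ell+\cdots+a_{q-1}\ell^{q-1}}$, where $\theta$ is a fundamental character of some level $q$ and $a_i\in\{0,1\}$. This is due to Raynaud \cite[Corollaire 3.4.4]{Ra}.
\end{itemize}
In (R), the character $\theta$ has order $\ell^q-1$, and $\theta^{1+\ell+\cdots+\ell^{q-1}}$ is the restriction to $I$ of the reduction $\overline\chi_\ell$ of $\chi_\ell$. The use of tame inertia to bound a projective image from below goes back to \cite{Se72}.

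\begin{lemma}\label{degree}
If $n(\fa)=n$, then $[K_\fa:K]\gg n^{1-\eps}\rad(n)$.
\end{lemma}

\begin{proof}
For each $\ell\mid n$ choose a prime $\lambda_\ell\mid\fa$ above $\ell$, and consider the homomorphism
\[
\rho:\Gal(K_\fa/K)\longrightarrow\prod_{\ell\mid n}\PGL(A[\lambda_\ell]),
\]
where $A[\lambda_\ell]$ is viewed as a vector space over $\OO/\lambda_\ell$. By (H), the kernel contains a copy of the group of $c$-th powers in $(\ZZ/n\ZZ)^\times$. This group has order $\gg n^{1-\eps}$.

Discard the finitely many $\ell$ that are even, ramify in $K$, or lie below a prime of bad reduction. For each remaining $\ell\mid n$, let $I_\ell$ be an inertia group at a place above $\ell$. It acts trivially on $A[\lambda_{\ell'}]$ for $\ell'\ne\ell$. Hence the image of $\rho$ contains the direct product of the groups $\rho(I_\ell)$. It is therefore enough to prove that $b=\#\rho(I_\ell)$ is at least $(\ell-1)/g$.

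Let $\lambda=\lambda_\ell$ be a prime of $F_i$, and let $\varphi$ be a Jordan--H\"older factor of the $I_\ell$-module $A[\lambda]\otimes_{\OO/\lambda}\overline\FF_\ell$. For $\sigma\in I_\ell$, the element $\sigma^b$ acts on this space as the scalar $\varphi(\sigma)^b$. Taking determinants and applying Lemma \ref{det}, we get
\[
\left(\varphi^2\,\overline\chi_\ell^{-1}\right)^{bh_i/2}=1.
\]
By (R), we have $\varphi^2\overline\chi_\ell^{-1}=\theta^m$ with $m=\sum_{k<q}(2a_k-1)\ell^k$. Here $m\equiv\pm1\pmod\ell$, so $0<|m|\le(\ell^q-1)/(\ell-1)$. Thus $\theta^m$ has order at least $\ell-1$. It follows that $bg\geq bh_i/2\ge\ell-1$.
\end{proof}

The series $\sum_n n^{-\eps}/\rad(n)$ converges, as its Euler product shows. Consequently
\begin{equation}\label{tail}
\sum_{n>Y}\frac{n^\eps}{n\rad(n)}\ll Y^{-1+2\eps}.
\end{equation}

Finally, we record the form of the Chebotarev theorem that we use. Let $L\subseteq K(A[n])$ be Galois over $K$, and let $C$ be a non-empty union of conjugacy classes of $\Gal(L/K)$. Under the GRH,
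\begin{equation}\label{cheb}
\#\{\fp\nmid n;\ N\fp\le x,\ \sigma_\fp|_L\in C\}=\frac{\#C}{[L:K]}\li(x)+O\left(\#C\cdot x^{1/2}\log(nx)\right).
\end{equation}
This holds for any abelian variety. It is the theorem of Lagarias and Odlyzko \cite{LO} in the form of \cite[Th\'eor\`eme 4]{Se81}, combined with the discriminant bounds of \cite[Section 1]{Se81}. Indeed, $L/K$ has degree at most $n^{4g^2}$ and is unramified at the good primes not dividing $n$, so the logarithm of the root discriminant of $L$ is $O(\log 2n)$.

Let $\pi(x;\fa)$ be the number of $\fp\nmid n(\fa)$ with $N\fp\le x$ that split completely in $K_\fa$. From \eqref{cheb} and Lemma \ref{degree} we obtain, for $n\le x$,
\begin{equation}\label{split}
\sum_{n(\fa)=n}\pi(x;\fa)\ll n^\eps\left(\frac{\li(x)}{n\rad(n)}+x^{1/2}\log x\right).
\end{equation}

\section{The large prime divisors}\label{large}

The results of this section are unconditional. Since the $p$-rank of an abelian variety in characteristic $p$ is at most its dimension, we have $p\nmid d_j(\fp)$ for $j\le g$. Hence, for such $j$,
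\begin{equation}\label{criterion}
n\mid d_j(\fp)\quad\Longleftrightarrow\quad p\nmid n\ \text{ and }\ \sigma_\fp\in C_j(n).
\end{equation}

\begin{proposition}\label{gap}
Let $y=x^{1/\kappa}$ and $z=x^{1/2}/y$, where $\kappa=4eh-2$. The number of $\fp$ with $N\fp\le x$ for which $d_e(\fp)$ has a prime factor $\ell>z$ is $O(x/y)$.
\end{proposition}

\begin{proof}
We may assume that $N\fp=p$, and that $z$ exceeds every prime that ramifies in one of the $F_i$. If $\ell\mid d_e(\fp)$, then $\ell\ne p$ and
\[
\sum_i\dim_{\FF_\ell}B_i[\ell]^{\sigma_\fp}\ge 2g-e+1=1+\sum_i(h_i-1)e_i.
\]
So there is an index $i$ with
\begin{equation}\label{factor}
\dim_{\FF_\ell}B_i[\ell]^{\sigma_\fp}\ge(h_i-1)e_i+1.
\end{equation}
Fix $i$ and $\ell>z$. We count the primes $\fp$ that satisfy \eqref{factor}.

Let $P_\fp$ be the Frobenius polynomial of $(B_i,F_i)$, and put $\beta_\fp=P_\fp(1)$. For a prime $\lambda\mid\ell$ of $F_i$, let $s_\lambda$ be the dimension of $B_i[\lambda]^{\sigma_\fp}$ over the residue field of $\lambda$. Since $\beta_\fp$ is the determinant of $1-\sigma_\fp$ on $T_\lambda B_i$, it is divisible by $\lambda^{s_\lambda}$. Thus, by \eqref{factor},
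\begin{equation}\label{ideal}
\beta_\fp\in\fc=\prod_{\lambda\mid\ell}\lambda^{s_\lambda},\qquad N\fc\ge R^{e_i},\qquad\text{where } R=\ell^{\,h_i-1+1/e_i}.
\end{equation}
By \eqref{factor} we also have $s_\lambda=h_i$ for some $\lambda$. Lemma \ref{det} then gives $\psi(\sigma_\fp)p^{h_i/2}\equiv1\pmod\lambda$. Since $\psi$ has finite order, $p$ lies in one of $O(1)$ residue classes modulo $\ell$.

There are $O(1)$ possibilities for $\fc$ and for the root of unity $\zeta=\psi(\sigma_\fp)$, and we fix both. As $h_i$ is even, Weil's theorem gives
\begin{equation}\label{tube}
\beta_\fp=\zeta p^{h_i/2}+O\left(x^{(h_i-1)/2}\right)
\end{equation}
under every embedding of $F_i$. Now $z=y^{2eh-2}\ge y^{e_ih_i}$, so
\begin{equation}\label{R}
z^{1/e_i}\ge y^{h_i}\qquad\text{and}\qquad R\ge z^{h_i-1}y^{h_i}=y\,x^{(h_i-1)/2}.
\end{equation}
Suppose that two of our primes satisfy $|p_1^{h_i/2}-p_2^{h_i/2}|\le R/2$. By \eqref{tube} and \eqref{R}, every conjugate of $\beta_{\fp_1}-\beta_{\fp_2}$ has absolute value less than $R$. This difference lies in $\fc$, so it vanishes by \eqref{ideal}. Moreover, if there is any prime to count, then $R\ll x^{h_i/2}$, because $\beta_\fp$ is a non-zero element of $\fc$. Hence $\beta_\fp$ takes $O(x^{h_i/2}/R)$ values.

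In a fixed embedding we have $(\sqrt p-1)^{h_i}\le|\beta_\fp|\le(\sqrt p+1)^{h_i}$. So the value of $\beta_\fp$ confines $p$ to an interval of length $O(x^{1/2})$. In view of the congruence condition, $O(1+x^{1/2}/\ell)=O(y)$ primes $p$ remain. Summing over $\ell$ and using \eqref{R}, we find that the total for the index $i$ is
\[
\ll y\,x^{h_i/2}\sum_{\ell>z}\ell^{\,1-h_i-1/e_i}\ll y\,x^{h_i/2}z^{\,2-h_i-1/e_i}=x\,y^{h_i-1}z^{-1/e_i}\le\frac xy.\qedhere
\]
\end{proof}

We turn to the surfaces of Theorem \ref{surfaces}. Here $F$ is real quadratic, $\OO=\OO_F$, and $e=h=2$. The module $\Lie(A)$ is free of rank one over $F\otimes K$. Hence, for every $\lambda\mid p$, the Lie algebra of the reduction of $A$ at $\fp$ has non-zero $\lambda$-torsion. The kernel of $\lambda$ on the reduction is thus not \'etale, and has fewer than $N\lambda^2$ geometric points. So $\fd_\fp$ is prime to $p$, and
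\begin{equation}\label{criterion2}
\fa\mid\fd_\fp\quad\Longleftrightarrow\quad p\nmid n(\fa)\ \text{ and $\fp$ splits completely in }K_\fa.
\end{equation}

\begin{proposition}\label{gap2}
Let $A$ be as in Theorem \ref{surfaces}, and let $Z\ge2x^{1/2}$. The number of $\fp$ with $N\fp\le x$ for which $n(\fd_\fp)$ has a prime factor $\ell>Z$ is
\[
O\left(\frac{x^2}{Z^2}+x^{5/6}\right).
\]
\end{proposition}

\begin{proof}
We may assume that $N\fp=p$. Let $\lambda\mid\fd_\fp$ lie above $\ell>Z$, and write $P_\fp(X)=X^2-aX\pm p$. Since $\sigma_\fp$ is the identity on $A[\lambda]$, we have
\[
a\equiv2\pmod\lambda,\qquad \pm p\equiv1\pmod\ell,\qquad P_\fp(1)\equiv0\pmod{\lambda^2}.
\]
If the sign were negative, the roots of $P_\fp$ would be $\sqrt p$ and $-\sqrt p$. Then $a=0$, which contradicts the first congruence. So the sign is positive, $p=1+\ell m$ with $m\ge1$, and $\beta=p+1-a$ is a totally positive element of $\lambda^2$. From $N\lambda^2\le N\beta\le(x^{1/2}+1)^4$ we get $N\lambda<\ell^2$. As $\ell$ is large, it splits in $F$, say $\ell\OO=\lambda\overline\lambda$. Here the bar denotes conjugation in $F$.

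Put $\xi=\beta/\ell$ and $\fn=\beta\lambda^{-2}$. Then $\fn$ is an integral ideal, and
\begin{equation}\label{xi}
\xi\OO=\fn\lambda\overline\lambda^{\,-1},\qquad \xi\overline\xi=N\fn.
\end{equation}
Restrict $\ell$ to a range $L<\ell\le2L$ with $L\ge Z$, so that $m\le x/L\le L$. We have $\xi=m+(2-a)/\ell$ and $|a|\le2\sqrt p$. Hence, under both real embeddings,
\begin{equation}\label{near}
\xi=m+O\left((m/L)^{1/2}\right),\qquad \xi\ge(\sqrt p-1)^2/\ell\gg m.
\end{equation}
It follows that $N\fn=m^2+O(m^{3/2}L^{-1/2})$. By a theorem of Landau \cite{La}, the number of ideals of norm at most $X$ in a quadratic field is a constant multiple of $X$, with an error $O(X^{1/3})$. So, for a given $m$, the number of possible $\fn$ is
\begin{equation}\label{ideals}
\ll m^{3/2}L^{-1/2}+m^{2/3}.
\end{equation}

Now fix $m$ and $\fn$. By \eqref{xi}, the number $\xi$ determines $\lambda$, and hence $\ell$ and $p$. Let $\xi_1\ne\xi_2$ be two of its possible values, belonging to $\lambda_1$ and $\lambda_2$. Their difference lies in $\fn(\overline\lambda_1\overline\lambda_2)^{-1}$. Using $\overline\xi_1=N\fn/\xi_1$ and $\overline\xi_2=N\fn/\xi_2$, we get, in a fixed real embedding,
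\[
\frac{N\fn}{4L^2}\le\left|(\xi_1-\xi_2)(\overline\xi_1-\overline\xi_2)\right|=N\fn\,\frac{(\xi_1-\xi_2)^2}{\xi_1\xi_2}.
\]
Thus $|\xi_1-\xi_2|\gg m/L$. By \eqref{near}, the number of values of $\xi$ is therefore $O((L/m)^{1/2})$.

Together with \eqref{ideals}, this shows that the range $L<\ell\le2L$ contributes
\[
\ll\sum_{m\le x/L}\left(m+L^{1/2}m^{1/6}\right)\ll\frac{x^2}{L^2}+\frac{x^{7/6}}{L^{2/3}}.
\]
We obtain the proposition by summing over $L=Z,2Z,4Z,\dots$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof-main}

\begin{proof}[Proof of Theorem \ref{main}]
Let $B=B_1\times\cdots\times B_s$ be a product isogenous to $A$ to which Sections \ref{fields} and \ref{large} apply. We mark the objects attached to $B$ by a superscript. Choose isogenies $\iota:A\to B$ and $\iota':B\to A$ over $K$ whose two composites are multiplication by an integer $t\geq1$. Put $n'=n/\gcd(n,t)$.

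If $M\cong(\ZZ/n\ZZ)^r$ is a group of points of $A$, then $\iota(M)$ has $tM\cong(\ZZ/n'\ZZ)^r$ as a quotient, and so contains a copy of it. The same is true for the reductions. Hence
\begin{equation}\label{isogeny}
C_j(n)\subseteq C_e(n)\subseteq C_e^B(n'),\qquad d_j(\fp)\le d_e(\fp)\le t\,d_e^B(\fp).
\end{equation}
By Lemmas \ref{pigeon} and \ref{degree}, the first of these relations gives
\begin{equation}\label{delta}
\delta_j(n)\le\sum_{n(\fa)=n'}\frac1{[K(B[\fa]):K]}\ll\frac{n^\eps}{n\rad(n)}.
\end{equation}
This bound is unconditional. With \eqref{tail}, it proves that the series in the theorem converges absolutely.

Next, $A[n]\subseteq\iota'(B[tn])$, and so $K(A[n])\subseteq K(B[tn])$. The degree of $K(B[tn])$ over $K(B[n'])$ is at most $(tn/n')^{4g^2}=O(1)$. Thus \eqref{isogeny} and Lemma \ref{size} show that the image of $C_j(n)$ in $\Gal(K(A[n])/K)$ has $O(n^{2h(e-1)+\eps})$ elements. The equivalence \eqref{criterion} is valid for any abelian variety, so \eqref{cheb} gives, for $n\le x$,
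\begin{equation}\label{small}
\#\{\fp;\ N\fp\le x,\ n\mid d_j(\fp)\}=\delta_j(n)\li(x)+O\left(n^{2h(e-1)}x^{1/2+\eps}\right).
\end{equation}

Let $y=x^{1/\kappa}$ and $z=x^{1/2}/y$, and note that $z\ge y^2$. We claim that
\begin{equation}\label{rare}
\#\{\fp;\ N\fp\le x,\ d_j(\fp)>y\}\ll x^{1+\eps}/y.
\end{equation}
A prime counted here has $d_e^B(\fp)>y/t$. By Proposition \ref{gap}, we may assume that $d_e^B(\fp)$ has no prime factor exceeding $z$. Then it has a divisor $n$ with $y/t<n\le z$. Indeed, either one of its prime factors exceeds $y/t$, or its least divisor exceeding $y/t$ is at most $y^2$. By \eqref{criterion} and Lemma \ref{pigeon}, the prime $\fp$ does not divide $n$ and splits completely in $K(B[\fa])$ for some $\fa$ with $n(\fa)=n$. By \eqref{split} and \eqref{tail}, the number of such primes is
\[
\ll\sum_{y/t<n\le z}n^\eps\left(\frac{x}{n\rad(n)}+x^{1/2}\log x\right)\ll x^\eps\left(\frac xy+zx^{1/2}\right).
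\]
Since $zx^{1/2}=x/y$, this proves \eqref{rare}.

We now write $f(d_j(\fp))=\sum_{n\mid d_j(\fp)}u(n)$. Terms with $n>y$ occur only for the primes counted in \eqref{rare}. For each such prime they contribute $O(x^\eps)$, because $d_j(\fp)\ll x^g$. To the terms with $n\le y$ we apply \eqref{small}. The result is
\[
\sum_{N\fp\le x}f(d_j(\fp))=\li(x)\sum_{n\le y}u(n)\delta_j(n)+O\left(y^{2h(e-1)+1}x^{1/2+\eps}+x^{1+\eps}/y\right).
\]
Since $h\ge2$, we have $2h(e-1)+2\le\kappa/2$, so the first error term is at most the second. By \eqref{delta} and \eqref{tail}, completing the series also costs $O(x^{1+\eps}/y)$. This proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{surfaces}}\label{proof-surfaces}

\begin{proof}[Proof of Theorem \ref{surfaces}]
The series converges absolutely by Lemma \ref{degree} and \eqref{tail}. Write $n_\fp=n(\fd_\fp)$. If $m\mid n_\fp$, then $\fa=\fd_\fp+m\OO$ divides $\fd_\fp$ and has $n(\fa)=m$. So \eqref{criterion2} and \eqref{split} give, for $m\le x$,
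\begin{equation}\label{divides}
\#\{\fp;\ N\fp\le x,\ m\mid n_\fp\}\ll m^\eps\left(\frac{\li(x)}{m\rad(m)}+x^{1/2}\log x\right).
\end{equation}
In this proof we take
\[
y=x^{1/5},\qquad z=x^{1/2}(\log x)^{-2},\qquad Z=x^{1/2}(\log x)^2.
\]
Let $\mathcal E$ be the set of $\fp$ with $N\fp\le x$ and $n_\fp>y$. We first show that
\begin{equation}\label{E}
\#\mathcal E\ll\frac{x\log\log x}{(\log x)^2}.
\end{equation}
We may assume that $N\fp=p$, and we sort the primes by the largest prime factor $\ell$ of $n_\fp$.

Case 1: $\ell\le y$. Then $n_\fp$ has a divisor in $(y,y^2]$. By \eqref{divides} and \eqref{tail}, there are $O(x^{9/10+\eps})$ such primes.

Case 2: $y<\ell\le z$. Then $\fp$ splits completely in $K_\lambda$ for one of the at most two primes $\lambda\mid\ell$. By \eqref{cheb} and Lemma \ref{degree}, the number of such $\fp$ is
\[
\ll\sum_{y<\ell\le z}\left(x\ell^{-2+\eps}+x^{1/2}\log x\right)\ll x^{4/5+\eps}+zx^{1/2}\ll\frac{x}{(\log x)^2}.
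\]

Case 3: $z<\ell\le Z$. By Lemma \ref{det}, we have $p\equiv\pm1\pmod\ell$. The Brun--Titchmarsh inequality and Mertens' theorem bound the number of such primes by
\[
\ll\frac{x}{\log x}\sum_{z<\ell\le Z}\frac1\ell\ll\frac{x\log\log x}{(\log x)^2}.
\]

Case 4: $\ell>Z$. Proposition \ref{gap2} gives the bound $O(x/(\log x)^4)$.

This proves \eqref{E}. Next we show that, for every fixed $q\ge1$,
\begin{equation}\label{moments}
\sum_{N\fp\le x}\tau(\fd_\fp)^q\ll_q\frac{x}{\log x}.
\end{equation}
We use a device that goes back to van der Corput. Since $N\fd_\fp^2\le\#A(k_\fp)$, we have $n_\fp\le4x$. So $n_\fp$ has at most eight prime factors exceeding $x^{1/8}$, counted with multiplicity. The product of its other prime factors can be split into integers not exceeding $x^{1/4}$, all but one of which exceed $x^{1/8}$. There are at most nine of these integers. Hence $n_\fp$ has a divisor $m\le x^{1/4}$ with $\tau(n_\fp)\ll\tau(m)^9$. As $\tau(\fd_\fp)\le\tau(n_\fp)^2$, the left side of \eqref{moments} is
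\[
\ll_q\sum_{m\le x^{1/4}}\tau(m)^{18q}\,\#\{\fp;\ N\fp\le x,\ m\mid n_\fp\}\ll_q\li(x)+x^{3/4+\eps}
\]
by \eqref{divides}. This proves \eqref{moments}.

H\"older's inequality with a large exponent, applied to \eqref{E} and \eqref{moments}, gives
\[
\sum_{\fp\in\mathcal E}\ \sum_{\fa\mid\fd_\fp}|u(\fa)|\ll\sum_{\fp\in\mathcal E}\tau(\fd_\fp)^{k+1}\ll\frac{x}{(\log x)^{2-\eps}}.
\]
An ideal $\fa$ with $n(\fa)>y$ can divide $\fd_\fp$ only if $\fp\in\mathcal E$. Therefore, by \eqref{criterion2},
\[
\sum_{N\fp\le x}f(\fd_\fp)=\sum_{n(\fa)\le y}u(\fa)\pi(x;\fa)+O\left(\frac{x}{(\log x)^{2-\eps}}\right).
\]
By \eqref{cheb}, replacing each $\pi(x;\fa)$ by $\li(x)/[K_\fa:K]$ costs $O(yx^{1/2+\eps})$ in total. By Lemma \ref{degree} and \eqref{tail}, completing the series costs $O(x^{1+\eps}/y)$. This gives the asymptotic formula. For $u=\mu$, the function $f$ detects the condition $\fd_\fp=\OO$, which is the cyclicity of $A(k_\fp)$ as an $\OO$-module.
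\end{proof}

\section{Proof of Proposition \ref{constants}}\label{proof-constants}

\begin{proof}[Proof of Proposition \ref{constants}]
(i) The set $C_j(n)$ is the intersection of the sets $C_j(\ell^k)$ for $\ell^k\Vert n$, and membership in $C_j(\ell^k)$ depends only on the action on $T_\ell A$. On a coset $\gamma H=\prod_\ell\gamma_\ell H_\ell$, the Haar measure is a product measure. Hence
\[
\delta_j(n)=\frac1{[\Gamma:H]}\sum_{\gamma\in\Gamma/H}\ \prod_{\ell^k\Vert n}\delta_{j,\gamma}(\ell^k).
\]
Each product here is non-negative and at most $[\Gamma:H]\delta_j(n)$. By \eqref{delta}, we may multiply by $u(n)$, sum over $n$, and factor each of the resulting series.

(ii) Put $j=2g-r$, so that $j\le e\le g$. By (i),
\[
c_r=\frac1{[\Gamma:H]}\sum_{\gamma\in\Gamma/H}\ \prod_\ell\left(1-\delta_{j,\gamma}(\ell)\right),
\]
and the products converge absolutely. Suppose that some $\sigma\in G$ lies in no $C_j(\ell)$, and let $\gamma$ be its image in $\Gamma$. The complement of $C_j(\ell)$ is open, so every factor in the product for $\gamma$ is positive. Thus $c_r>0$, and it remains to find such a $\sigma$.

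If $A(\RR)$ is connected, then $A(\RR)\cong(\RR/\ZZ)^g$. A complex conjugation then has a fixed space of dimension $g$ in every $A[\ell]$, and so lies in no $C_j(\ell)$.

If instead $\fp$ is as in the statement, then every Frobenius element $\sigma_\fp$ lies outside $C_j(\ell)$ for all $\ell\ne p$. Since $\fp$ is unramified over $\QQ$, the character $\overline\chi_p$ maps the inertia group onto $\FF_p^\times$. As $p$ is odd, we can choose $\sigma_\fp$ with $\overline\chi_p(\sigma_\fp)\ne1$. By the Weil pairing, the eigenvalues of $\sigma_\fp$ on $T_pA$ fall into $g$ pairs, each with product $\chi_p(\sigma_\fp)$. At most one member of each pair reduces to $1$. Hence $\dim_{\FF_p}A[p]^{\sigma_\fp}\le g$, and $\sigma_\fp\notin C_j(p)$.

(iii) Group the prime factors of $\fa$ by residue characteristic and argue as in (i). This expresses $c_\OO$ as an average, over $\gamma\in\Gamma/H$, of absolutely convergent products. The factor at $\ell$ is the proportion of the elements of $\gamma_\ell H_\ell$ that act non-trivially on $A[\lambda]$ for every $\lambda\mid\ell$. As in (ii), it suffices to find one $\sigma\in G$ that acts non-trivially on every $A[\lambda]$.

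Any $\sigma_\fp$ does so for all $\lambda\nmid p$. The character $\psi$ of Lemma \ref{det} takes values in $\{\pm1\}$ and is unramified at $\fp$. So we can modify $\sigma_\fp$ by an element of inertia to arrange that $\psi(\sigma_\fp)\overline\chi_p(\sigma_\fp)\ne1$. Then $\sigma_\fp$ has determinant different from $1$ on $A[\lambda]$ for every $\lambda\mid p$, and the proof is complete.
\end{proof}

\end{document}
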